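\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\al}{\boldsymbol{\alpha}}

\title{On the Largest Possible Magnetization of Tunneling Ions\\ and the Iron Content of Silicate Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that currents of collectively tunneling ions contribute so much to the magnetization of silicate glasses that their true iron content is 60 to 80\% below the SQUID value. The proposal rests on a weak-field, two-level formula with fitted parameters. We replace that formula by bounds that hold for the microscopic Hamiltonian at every temperature and field, with arbitrary potentials and Berry phases. The main result is an inequality for the partition function, $|\partial_B^2Z|\le \ee^2(\mu/k_BT)^2Z$, where $\mu$ is the sum of the ionic magnetons $\hbar|q_i|/2m_i$. The constant $\ee^2\simeq7.39$ cannot be lowered below 1. For tunneling around a loop or in a collective plane, $\mu$ is at most the magneton of one ion, however many ions take part. With generous cluster densities, such currents amount to less than 0.02\% of the nominal iron signal in Duran and BAS glass. Clusters of 600 ions with unrestricted motion give at most 11\%. The proposed correction therefore cannot come from these currents.
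\end{abstract}

\section{Introduction}

Trace iron makes multi-component silicate glasses weakly paramagnetic. Its concentration is commonly obtained by fitting Brillouin functions to the magnetization \cite{HK}, which presumes that nothing else in the glass behaves like a paramagnet.

Bonfanti and Jug \cite{BJ} questioned this presumption. In the extended tunneling model \cite{Jug,JBK}, groups of ions form anomalous tunneling systems (ATSs) with three wells, threaded by an Aharonov--Bohm phase. They reduced each ATS to a two-level system and derived its magnetization. Their fits brought the iron concentrations from magnetization and from heat capacity into agreement, at values 60 to 80\% below the accepted ones. Jug and Recchia \cite{JR1,JR2} later added mass spectrometry and a temperature-dependent cluster size, and attributed a residual paramagnetism of three glasses to the same currents. In all these works the ATS moment is set by fitted parameters and is of the order of the Bohr magneton $\mu_B$. It has long been recognized that one ion encloses far too little flux \cite{Lud}, and correlated motion has been invoked to make up the difference \cite{KFS,BJ}.

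Here we ask how large the magnetization of tunneling ions can be, whatever their potential. Existing inequalities answer only part of this question. The diamagnetic inequality \cite{Simon} requires a scalar potential without Berry phases. It thereby excludes the degenerate ground state on which the ATS model relies. Lieb's inequality \cite{AHS}, the dichroic sum rule \cite{HH,SV}, bounds on ring currents \cite{Vig} and recent bounds for band electrons \cite{SN} control first-order quantities such as the moment. Most SQUID data, however, lie in the Curie regime, where the moment of the iron is itself small. What is needed there is a bound on the \emph{susceptibility}. This is the difference of a Curie--Van Vleck term and a Larmor term, each of which can grow without limit with the size of the orbit.

We prove that this difference is always bounded by a Curie law whose constant depends only on charges and masses. We know of no earlier bound of this kind that allows arbitrary potentials and Berry connections. Section 2 defines the model, Section 3 proves the bounds on the magnetization, and Section 4 deduces a bound on the heat capacity. Section 5 applies them to the published fits. Three operator facts are collected in the Appendix.

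\section{The Microscopic Tunneling Model}

In the ATS model the lowest gap is $E=\sqrt{D^2+D_0^2\varphi^2}$. Here $D$ is the asymmetry, $D_0>0$ the tunneling amplitude, and $\varphi=qSB/\hbar$ the phase acquired by a charge $q$ around an area $S$. The moment $\frac12\partial E/\partial B$ saturates at
\begin{equation}
\mu_{ATS}=|q|SD_0/2\hbar .\label{muats}
\end{equation}
The model is meant as a low-energy description of real ions \cite{JR2}, so we work with the Hamiltonian of those ions.

Consider $N$ distinguishable ions with masses $m_i$ and charges $q_i$. Let $X=(\sqrt{m_1}\,{\bf r}_1,\dots,\sqrt{m_N}\,{\bf r}_N)$ range over a bounded region $G$ with Dirichlet walls. Periodic coordinates and additional uncharged coordinates are also allowed. The wave function may have any finite number $s$ of internal components, and
\begin{equation}
{\cal H}=\tfrac12\Pi^2+V(X),\qquad \Pi=-i\hbar\nabla-{\bf a}(X)-{\bf A}(X).\label{ham}
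\end{equation}
The potential $V$ is any locally integrable Hermitian $s\times s$ matrix function that is bounded below. It contains all wells, barriers and interactions. The Berry connection ${\bf a}$ is any bounded vector field with Hermitian matrix components. It can supply the phase $\pi$ that makes the doublet of a triple well its ground state \cite{Ham}. Neither $V$ nor ${\bf a}$ depends on $B$, since electronic magnetism is counted in the usual Langevin and Larmor terms.

We write the coupling to the applied field as
\begin{equation}
{\bf A}=\sum_{i=1}^K b_i\al_i,\qquad b_i=\gamma_iB,\qquad
\al_i=\tfrac12(u_i\nabla v_i-v_i\nabla u_i).\label{coupling}
\end{equation}
The $u_i,v_i$ are bounded real Lipschitz functions of $X$, subject to one condition:
\begin{equation}
\text{the Jacobian of } Y=(u_1,v_1,\dots,u_K,v_K)\text{ has operator norm at most 1.}\label{lip}
\end{equation}
Define
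\begin{equation}
\mu=\frac\hbar2\sum_{i=1}^K|\gamma_i|,\qquad
\gamma_*=\max_i\frac{|q_i|}{m_i},\qquad \mu_*=\frac{\hbar\gamma_*}{2}.
\end{equation}
This form covers three situations.

\begin{enumerate}
\item[(a)] \emph{Unrestricted motion.} With ${\bf B}$ along $z$, take $K=N$, $(u_i,v_i)=\sqrt{m_i}\,(x_i,y_i)$ and $\gamma_i=q_i/m_i$. Then (\ref{coupling}) is the exact minimal coupling of every ion, and $\mu\le N\mu_*$.

\item[(b)] \emph{Collective motion in an affine subspace of dimension $r$.} The exact coupling has the form ${\bf A}=\frac12B\,\Omega X$, with $\Omega$ antisymmetric and $\|\Omega\|=\gamma_*$. Up to a gradient, its restriction to the subspace is given by an antisymmetric $r\times r$ matrix of norm at most $\gamma_*$. The normal form of that matrix yields (\ref{coupling}) with $K\le r/2$ and $|\gamma_i|\le\gamma_*$. Three wells span a plane and four wells span at most three dimensions. In both cases $\mu\le\mu_*$.

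\item[(c)] \emph{Tunneling around a loop of any shape.} Let the closed path have length $\ell$ in the variables $X$, and let $\vartheta$ be $2\pi/\ell$ times its arc length. The field enters through the phase $B{\cal S}/\hbar$, where ${\cal S}=\sum_iq_iS_i$ and $S_i$ is the signed area enclosed by ion $i$. This is (\ref{coupling}) with
\[
K=1,\qquad u+iv=\frac{\ell}{2\pi}\ee^{i\vartheta},\qquad \gamma=\frac{4\pi{\cal S}}{\ell^2}.
\]
If ion $i$ travels a closed curve of length $L_i$, the isoperimetric inequality gives $|S_i|\le L_i^2/4\pi$. Minkowski's inequality gives $\sum_im_iL_i^2\le\ell^2$. Hence $|\gamma|\le\gamma_*$, and again $\mu\le\mu_*$.
\end{enumerate}

Cases (b) and (c) are the collective tunneling of \cite{BJ,JR2}. In them $\mu$ does not grow with $N$, because every added ion brings mass as well as charge. Case (a) makes no assumption about how the ions move.

\section{Magnetization}

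\subsection{Theory}

Let $\beta=1/k_BT$, $Z=\Tr\ee^{-\beta{\cal H}}$ and $F=-k_BT\ln Z$. The orbital moment is ${\cal M}=-\partial F/\partial B$, and the differential susceptibility is $\chi=\partial{\cal M}/\partial B$. We regard $Z$ as a function of independent variables $b_1,\dots,b_K$ and write $\partial_i=\partial/\partial b_i$. In the proofs we set $\hbar=1$ and denote the quadratic form of ${\cal H}$ by $h$.

We begin with the moment. The following statement is a thermal version of the sum-rule bounds of \cite{AHS,HH}, obtained from the energy--entropy inequality \cite{Sew}.

\medskip\noindent{\bf Lemma.} {\it For all $T>0$ and all $B$, $|{\cal M}|\le\mu$.}

\medskip\noindent{\it Proof.} Let $\psi_n$, $E_n$ and $\rho_n$ be the eigenfunctions, energies and Gibbs weights. Put $f=u_i\pm iv_i$, $f_{mn}=\langle\psi_m,f\psi_n\rangle$ and ${\bf j}_n=\re(\psi_n^\dagger\Pi\psi_n)$. Since $\Pi(f\psi)=f\Pi\psi-i(\nabla f)\psi$,
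\begin{align*}
\sum_m(E_m-E_n)|f_{mn}|^2&=h(f\psi_n,f\psi_n)-\re h(|f|^2\psi_n,\psi_n)\\
&=\tfrac12\int|\nabla f|^2|\psi_n|^2\pm2\int\al_i\cdot{\bf j}_n .
\end{align*}
Multiply by $\rho_n$ and sum over $n$. We have $\beta\rho_n(E_m-E_n)=\rho_n\ln(\rho_n/\rho_m)\ge\rho_n-\rho_m$, and
\[
\sum_{m,n}(\rho_n-\rho_m)|f_{mn}|^2=\Tr\rho(\bar ff-f\bar f)=0 .
\]
So the summed left side is nonnegative for both signs. By (\ref{lip}), $|\nabla f|^2\le2$, and therefore $|\sum_n\rho_n\int\al_i\cdot{\bf j}_n|\le\frac12$. The sum inside the modulus equals $\beta^{-1}\partial_i\ln Z$. Multiplying by $|\gamma_i|$ and summing over $i$ proves the claim. \hfill$\square$

\medskip
The Lemma does not say how quickly the moment can approach its ceiling. Our main result does.

\medskip\noindent{\bf Theorem.} {\it For every Hamiltonian (\ref{ham})--(\ref{lip}), all $T>0$ and all $b_1,\dots,b_K$,
\begin{equation}
|\partial_i\partial_jZ|\le\ee^2\Big(\frac{\beta\hbar}{2}\Big)^2Z,\label{pair}
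\end{equation}
and $\ee^2$ may be replaced by $\ee^2/2$ when $i=j$. Consequently, at every field,
\begin{equation}
|\partial_B^2Z|\le\ee^2(\beta\mu)^2Z,\qquad
-(\ee^2+1)\frac{\mu^2}{k_BT}\le\chi\le\ee^2\frac{\mu^2}{k_BT}.\label{main}
\end{equation}
If the system is time-reversal symmetric, meaning $Z(-B)=Z(B)$, then for $B\ge0$
\begin{equation}
{\cal M}\le\ee\mu\tanh\frac{\ee\mu B}{k_BT},\qquad
|{\cal M}|\le\mu\min\Big\{1,(\ee^2+1)\frac{\mu B}{k_BT}\Big\}.\label{curie}
\end{equation}}

\subsection{Proof of the Theorem}

A uniform field cannot be gauged away. It can, however, be produced as the commutator of two couplings to an auxiliary spin, each of which can be gauged away on its own. The conversion of such a spin--orbit coupling into an effective field is due to Aleiner and Fal'ko \cite{AF}. We combine it with an estimate in the spirit of Gaussian domination \cite{DLS}, extended to complex couplings, and then apply Cauchy's inequality.

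\paragraph{Step 1: auxiliary spins.}
Fix $b_1,\dots,b_K$. Select $p=1$ or $p=2$ distinct pairs $(u_l,v_l)$ and relabel them $l=1,\dots,p$. Attach to each a fictitious spin with Pauli matrices $\sigma_l$. For complex $\lambda=(\lambda_1,\dots,\lambda_p)$ set
\[
\Gamma^x=\sum_l\lambda_l\sigma_l^x\nabla u_l,\qquad
\Gamma^y=\sum_l\lambda_l\sigma_l^y\nabla v_l,\qquad \Gamma=\Gamma^x+\Gamma^y .
\]
Let ${\cal H}_\lambda=\frac12(\Pi-\Gamma)^2+V$ be the operator defined by the sectorial form
\[
h_\lambda(\psi,\psi)=\tfrac12\big\langle(\Pi-\Gamma^\dagger)\psi,(\Pi-\Gamma)\psi\big\rangle+\langle\psi,V\psi\rangle .
\]
By (A2) of the Appendix, $\ee^{-\beta{\cal H}_\lambda}$ is an entire function of $\lambda$ with values in the trace class.

\paragraph{Step 2: a bound independent of $V$ and ${\bf a}$.}
We claim that the trace norm satisfies
\begin{equation}
\big\|\ee^{-\beta{\cal H}_\lambda}\big\|_1\le2^pZ\exp\Big(\beta\sum_l|\lambda_l|^2\Big).\label{dom}
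\end{equation}
Write $\Gamma=R^x+R^y+iI$. Here $R^x$ and $R^y$ are $\Gamma^x$ and $\Gamma^y$ with $\lambda$ replaced by $\re\lambda$, and $I$ is $\Gamma$ with $\lambda$ replaced by $\im\lambda$. All three are Hermitian, so
\[
\re h_\lambda=\tfrac12\|(\Pi-R^x-R^y)\psi\|^2-\tfrac12\|I\psi\|^2+\langle\psi,V\psi\rangle .
\]
Let $h^x$ and $h^y$ be the forms of ${\cal H}^{x}=\frac12(\Pi-2R^{x})^2+V$ and ${\cal H}^{y}=\frac12(\Pi-2R^{y})^2+V$. The parallelogram identity gives
\begin{equation}
\re h_\lambda=\tfrac12(h^x+h^y)-\tfrac12\|(R^x-R^y)\psi\|^2-\tfrac12\|I\psi\|^2.\label{para}
\end{equation}
For any vectors $\xi_j$, condition (\ref{lip}) implies $\|\sum_j(\nabla Y_j)\xi_j\|^2\le\sum_j\|\xi_j\|^2$ at almost every point $X$. Pauli matrices are unitary, and so
\[
\|(R^x-R^y)\psi\|^2\le2\sum_l(\re\lambda_l)^2\|\psi\|^2,\qquad
\|I\psi\|^2\le2\sum_l(\im\lambda_l)^2\|\psi\|^2 .
\]
Thus $\re h_\lambda\ge\frac12(h^x+h^y)-\sum_l|\lambda_l|^2$ on normalized states.

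The matrices $\sigma_l^x$ commute with each other, with ${\bf a}$ and with $V$. Hence the unitary $\exp(2i\sum_l(\re\lambda_l)\sigma^x_lu_l)$ removes $R^x$ from ${\cal H}^x$, and $\Tr\ee^{-\beta{\cal H}^x}=2^pZ$. The same holds for ${\cal H}^y$. Facts (A1) and (A3) now give
\[
\big\|\ee^{-\beta{\cal H}_\lambda}\big\|_1\le
\ee^{\beta\sum_l|\lambda_l|^2}\Tr\ee^{-\beta({\cal H}^x+{\cal H}^y)/2}
\le\ee^{\beta\sum_l|\lambda_l|^2}\,2^pZ,
\]
which is (\ref{dom}).

\paragraph{Step 3: the effective field.}
Taylor coefficients can be computed at real $\lambda$. Put $W_l=\sigma_l^xu_l+\sigma_l^yv_l$ and $U_l=\ee^{i\lambda_lW_l}$. Conjugation by the unitary $\prod_lU_l$ turns ${\cal H}_\lambda$ into
\[
{\cal H}'_\lambda=\tfrac12\Big(\Pi-\sum_l\Gamma_l'\Big)^2+V,
\]
where
\[
\Gamma'_l=\lambda_l\,\ee^{-i\lambda_lW_l}(\nabla W_l)\ee^{i\lambda_lW_l}
-\lambda_l\int_0^1\ee^{-it\lambda_lW_l}(\nabla W_l)\ee^{it\lambda_lW_l}\,dt .
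\]
This matrix is traceless on spin $l$, and its term linear in $\lambda_l$ vanishes. Since $[W_l,\nabla W_l]=4i\sigma_l^z\al_l$,
\begin{equation}
\Gamma_l'=-\tfrac i2\lambda_l^2[W_l,\nabla W_l]+O(\lambda_l^3)
=2\lambda_l^2\sigma_l^z\al_l+O(\lambda_l^3).\label{eff}
\end{equation}
The expansion converges in the supremum norm, because $u_l$, $v_l$ and their gradients are bounded. To leading order, then, the spin shifts $b_l$ to $b_l+2\lambda_l^2\sigma_l^z$.

\paragraph{Step 4: equal indices.}
Take $p=1$ and $\Phi(\lambda)=\frac12\Tr\ee^{-\beta{\cal H}_\lambda}$. Expand $\frac12\Tr\ee^{-\beta{\cal H}'_\lambda}$ in powers of $\Gamma_1'$. The linear term vanishes, since $\Gamma_1'$ is traceless on the spin and ${\cal H}$ does not act on the spin. The quadratic term begins with $\frac12(2\lambda^2)^2\partial_1^2Z$. Hence
\begin{equation}
\Phi(\lambda)=Z+2\lambda^4\,\partial_1^2Z+O(\lambda^5).\label{one}
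\end{equation}
By (\ref{dom}), $|\Phi|\le Z\ee^{\beta|\lambda|^2}$. Cauchy's inequality on the circle $|\lambda|^2=2/\beta$ gives $2|\partial_1^2Z|\le\ee^2\beta^2Z/4$. This is (\ref{pair}) with the constant $\ee^2/2$.

\paragraph{Step 5: unequal indices.}
Take $p=2$ and
\[
\Phi(\lambda_1,\lambda_2)=\tfrac14\Tr\big(\sigma_1^z\sigma_2^z\ee^{-\beta{\cal H}_\lambda}\big)
=\tfrac14\Tr\big(Q_1Q_2\ee^{-\beta{\cal H}'_\lambda}\big),
\qquad Q_l=U_l^{-1}\sigma_l^zU_l .
\]
At each $X$, the matrix $Q_l=\sigma_l^z+O(\lambda_l)$ acts only on spin $l$ and is traceless there. Write ${\cal E}=\ee^{-\beta{\cal H}}$. Up to terms divisible by $\lambda_1^3$ or by $\lambda_2^3$, Eq.~(\ref{eff}) gives
\[
\ee^{-\beta{\cal H}'_\lambda}={\cal E}+2\lambda_1^2\sigma_1^z\,\partial_1{\cal E}
+2\lambda_2^2\sigma_2^z\,\partial_2{\cal E}
+4\lambda_1^2\lambda_2^2\sigma_1^z\sigma_2^z\,\partial_1\partial_2{\cal E}.
\]
Each of the first three terms is the identity on at least one spin, so its trace against $Q_1Q_2$ is zero. The coefficient of $\lambda_1^2\lambda_2^2$ in $\Phi$ is therefore $4\partial_1\partial_2Z$.

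By (\ref{dom}), $|\Phi|\le Z\ee^{\beta(|\lambda_1|^2+|\lambda_2|^2)}$. Cauchy's inequality on $|\lambda_1|^2=|\lambda_2|^2=1/\beta$ gives $4|\partial_1\partial_2Z|\le\ee^2\beta^2Z$. This completes the proof of (\ref{pair}).

\paragraph{Step 6: consequences.}
Summing (\ref{pair}) with weights $|\gamma_i\gamma_j|$ gives the first part of (\ref{main}). The second part follows from $\chi=k_BT\,\partial_B^2Z/Z-\beta{\cal M}^2$ and the Lemma. These relations also give $\partial_B{\cal M}\le\beta(\ee^2\mu^2-{\cal M}^2)$. Time-reversal symmetry implies ${\cal M}(0)=0$. Integrating this differential inequality and (\ref{main}) from $B=0$ yields (\ref{curie}). \hfill$\square$

\subsection{How tight the bounds are}

For a free particle in a large planar box, $Z\propto x/\sinh x$ with $x=\beta\mu B$. This provides a check of (\ref{one}). At $b=0$ the auxiliary levels are $k^2/2\pm\lambda k+\lambda^2$, which give $\Phi/Z=1-\beta^2\lambda^4/6+\cdots$. Landau's value $\partial_1^2Z/Z=-\beta^2/12$ gives the same result.

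Now take $K$ such particles with $V=0$ and $s=2$. Let ${\bf a}=\pm B_0\sum_i\gamma_i\al_i$ on the two internal components. This system is time-reversal symmetric, and in a large box
\[
Z(B)\propto\sum_\pm\prod_i\frac{x_i^\pm}{\sinh x_i^\pm},\qquad
x_i^\pm=\tfrac12\beta\hbar|\gamma_i|(B\pm B_0).
\]
As $B_0\to\infty$, $Z(B)/Z(0)\to\cosh\beta\mu B$. On the other hand, an inequality $\partial_B^2Z\le c(\beta\mu)^2Z$ would imply $Z(B)/Z(0)\le\cosh(\sqrt c\,\beta\mu B)$. Hence $c\ge1$. The same example shows that the Lemma is optimal.

The upper bound in (\ref{main}) thus has the optimal dependence on temperature, charges, masses and $K$. Its best constant lies between 1 and $\ee^2$, and we have not determined it.

\section{Heat Capacity}

For a time-reversal symmetric cluster and $B\ge0$, integration of (\ref{curie}) gives
\begin{equation}
|F(T,B)-F(T,0)|\le\min\Big\{\mu B,\ \frac{(\ee^2+1)\mu^2B^2}{2k_BT}\Big\}.\label{free}
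\end{equation}
This bound cannot be differentiated in $T$, but it controls a smoothed heat capacity. With $C=-T\partial_T^2F$, define
\begin{align*}
\widehat C(T,B)&=\frac4T\int_{T/2}^{3T/2}\Big(\frac T2-|T'-T|\Big)\frac{C(T',B)}{T'}\,dT'\\
&=-\frac4T\big[F(\tfrac32T,B)-2F(T,B)+F(\tfrac12T,B)\big].
\end{align*}
The weight is positive, and $\widehat C=C$ when $C$ is proportional to $T$. Apply (\ref{free}) at the three temperatures and note that $\frac{28}3(\ee^2+1)<79$. We obtain
\begin{equation}
|\widehat C(T,B)-\widehat C(T,0)|\le k_B\min\{16y,\ 79y^2\},\qquad y=\frac{\mu B}{k_BT}.\label{heat}
\end{equation}

For O$^{2-}$ ions, $\mu_*=6.86\times10^{-5}\mu_B$. In cases (b) and (c), the right side of (\ref{heat}) is then below $3\times10^{-5}k_B$ for all $B\le8$~T and $T\ge0.6$~K. The ATS model instead assigns to each active cluster a field-dependent Schottky term of up to $0.44\,k_B$. In case (a) with hundreds of ions, (\ref{heat}) is informative only at weaker fields.

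\section{Conclusions: Bounds on the Extracted Iron Concentrations}

\subsection{Conversion to an equivalent iron concentration}

Suppose, as in \cite{BJ}, that the glass contains independent time-reversal symmetric clusters, $n_c$ per gram. Let $M_{tun}$ be their total magnetization. One Fe$^{3+}$ ion with $g=2$ and $J=5/2$ has the moment
\[
{\cal M}_{Fe}(x)=\mu_B(6\coth6x-\coth x),\qquad x=\mu_BB/k_BT .
\]
Equation (\ref{curie}) reads $|{\cal M}|\le\mu\min\{1,x/x_0\}$, with $x_0=\mu_B/[(\ee^2+1)\mu]$. Since ${\cal M}_{Fe}$ is increasing and concave, ${\cal M}_{Fe}(x)\ge{\cal M}_{Fe}(x_0)\min\{1,x/x_0\}$. If $\mu\le0.042\,\mu_B$, then $x_0>2.8$ and ${\cal M}_{Fe}(x_0)>4.99\,\mu_B$. Hence, \emph{at every temperature and field},
\begin{equation}
|M_{tun}(T,B)|\le\delta n\;{\cal M}_{Fe}(x),\qquad \delta n=\frac{n_c\,\mu}{4.99\,\mu_B}.\label{dn}
\end{equation}
No data point is shifted by more than the signal of $\delta n$ ferric ions per gram.

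In the linear regime ${\cal M}_{Fe}=\frac{35}3\mu_Bx$, and (\ref{main}) at $B=0$ gives a much smaller limit. A concentration read from the Curie constant is in error by at most
\begin{equation}
\delta n_C=\frac{3\ee^2}{35}\,n_c\Big(\frac{\mu}{\mu_B}\Big)^2.\label{dnc}
\end{equation}

If the clusters interact, the Lemma can be applied to the whole sample at once. It gives $|M_{tun}|\le n_c\mu$ for interactions of any strength and range. The error in a concentration read from the saturation moment is then still at most $\delta n$.

\subsection{BAS glass and Duran}

The fits determine only a product $P^*n_{ATS}$, where $P^*$ normalizes the parameter distribution. According to \cite{JR2},
\[
1/P^*=2\pi\ln(D_{0max}/D_{0min})\ln(E_{max}/D_{min}).
\]
For any cutoff $E_{max}\le10^3$~K, the magnetization fits of \cite{BJ} give $n_{ATS}\lesssim2\times10^{18}$~g$^{-1}$. The heat-capacity fits give less than $8\times10^{18}$~g$^{-1}$. We take $n_c=10^{19}$~g$^{-1}$.

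The clusters are thought to consist of up to 600 O$^-$ ions \cite{JR2}. We take $N=600$ and double the charge. About a fifth of all atoms, or more, are then active. Table~\ref{tab} lists the resulting limits.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Cases (b), (c), any $N$ & Case (a), $N=600$\\
\hline\hline
$\mu/\mu_B$ & $6.9\times10^{-5}$ & $4.12\times10^{-2}$\\
$\delta n$ [g$^{-1}$] & $1.4\times10^{14}$ & $8.3\times10^{16}$\\
$\delta n_C$ [g$^{-1}$] & $3.0\times10^{10}$ & $1.1\times10^{16}$\\
$\delta n/n_{nom}$, BAS & 0.019\% & 11\%\\
$\delta n/n_{nom}$, Duran & 0.012\% & 7\%\\
$D_0|q/e_0|S$ [K\,\AA$^2$] & 6.1 & $3.7\times10^3$\\
\hline
\end{tabular}
\caption{Upper limits for O$^{2-}$ clusters with $n_c=10^{19}$~g$^{-1}$. The nominal Fe$^{3+}$ concentrations $n_{nom}$ are $7.63\times10^{17}$~g$^{-1}$ (BAS) and $1.23\times10^{18}$~g$^{-1}$ (Duran) \cite{BJ}. The last row follows from (\ref{muats}) and the Lemma, with $e_0$ the elementary charge.}
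\label{tab}
\end{center}
\end{table}

To compare with \cite{BJ}, count each fitted Fe$^{2+}$ ion as $4/5$ of an Fe$^{3+}$ ion, which is the ratio of their saturation moments. The tunneling term must then replace $6.3\times10^{17}$ ferric ions per gram in BAS glass and $7.7\times10^{17}$ in Duran.

These amounts exceed $\delta n$ by a factor of more than 4000 for collective tunneling, and by a factor of more than 7 in case (a). In the Curie regime the corresponding factors exceed $10^7$ and 50. Likewise, all the fitted values of $D_0|q/e_0|S$ are above $4.7\times10^4$~K\,\AA$^2$, well outside the last row of the table.

\subsection{BK7}

For BK7, Jug and Recchia \cite{JR1} measured $1.657\times10^{17}$ iron ions per gram by mass spectrometry. Their Langevin fits at fixed field gave at least $1.845\times10^{17}$, an excess of about $1.9\times10^{16}$~g$^{-1}$. Their ATS parameters for this sample \cite{JR2}, normalized as above, give $n_c<10^{17}$~g$^{-1}$. Equation (\ref{dn}) then yields $\delta n\le1.4\times10^{12}$~g$^{-1}$ in cases (b) and (c), and $\delta n\le8.3\times10^{14}$~g$^{-1}$ in case (a). Even the larger figure is less than 5\% of the excess.

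\subsection{Conclusions and outlook}

The orbital susceptibility of charged particles described by (\ref{ham}) obeys a Curie bound fixed by their charge-to-mass ratios, whatever the potential and Berry connection. No expansion in the field, truncation of the spectrum or distribution of tunneling parameters enters the proof. For silicate glasses, Eqs.~(\ref{dn}) and (\ref{dnc}) replace a fitted correction to the iron concentration by an explicit limit on that correction. Ionic clusters of the proposed size and number cannot produce the correction found in \cite{BJ} or the intrinsic paramagnetism reported in \cite{JR1}.

The measured anomalies are not in question, and we have not explained them. Our bounds concern the orbital motion of ions, with exchange of identical nuclei neglected. They do not restrict electronic moments, crystal-field effects on the iron, or nuclear quadrupole couplings \cite{WFE}. An explanation should be sought among these. On the theoretical side, it remains open whether the constant $\ee^2$ can be lowered to 1, which would give ${\cal M}\le\mu\tanh(\mu B/k_BT)$.

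\section*{Appendix}

All the forms used above have the domain $\{\psi\in H_0^1(G):\langle\psi,V\psi\rangle<\infty\}$, tensored with the auxiliary spins where these are present. Multiplication by bounded Lipschitz functions, scalar or acting on those spins, preserves this domain. The real part of each form is bounded below by a positive multiple of the Dirichlet Laplacian minus a constant, so its semigroup is of trace class.

\medskip\noindent{\bf (A1)} {\it Let $H$ be the operator of one of these sectorial forms, and $H_R$ the operator of its real part. Then $\|\ee^{-\beta H}\|_1\le\Tr\ee^{-\beta H_R}$.}

For matrices, this is the trace-norm case of $\|\ee^{A}\|\le\|\ee^{(A+A^\dagger)/2}\|$, which holds for every unitarily invariant norm \cite[Sec.~IX.3]{Bha}. In general, let $P_n$ project on the first $n$ eigenvectors of $H_R$, and let $H_n$ be the matrix of the form on their span. Then $\|\ee^{-\beta H_n}P_n\|_1\le\Tr\ee^{-\beta H_R}$.

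The union of these spans is a form core, so the resolvents of the $H_n$ converge strongly to that of $H$ by the Galerkin (C\'ea) estimate. All $H_n$ have numerical range in one sector. The contour integral for the semigroup therefore gives $\ee^{-\beta H_n}P_n\to\ee^{-\beta H}$ strongly. The claim follows because the trace norm is lower semicontinuous under strong convergence.

\medskip\noindent{\bf (A2)} {\it If a bounded matrix vector potential depends holomorphically on parameters, then $\ee^{-\beta H}$ is holomorphic in trace norm.}

The terms containing the vector potential are infinitesimally form-bounded. The operators thus form a holomorphic family of type (B), whose semigroup is holomorphic in operator norm \cite[Secs.~VII.4, IX.2]{Kato}. By (A1) the semigroup is locally bounded in trace norm, and hence holomorphic in that norm. This justifies the expansions in Steps 4 and 5.

\medskip\noindent{\bf (A3)} {\it The function $H\mapsto\ln\Tr\ee^{-\beta H}$ is convex and decreasing on self-adjoint operators with this form domain.}

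By the Gibbs variational principle, it is the supremum over states $\rho$ of $-\Tr\rho\ln\rho-\beta\Tr\rho H$. Each of these expressions is affine and decreasing in $H$.

\begin{thebibliography}{99}
\bibitem{HK} T. Herrmannsd\"orfer and R. K\"onig, J. Low Temp. Phys. {\bf 118}, 45 (2000).
\bibitem{BJ} S. Bonfanti and G. Jug, {\it On the Paramagnetic Impurity Concentration of Silicate Glasses from Low-Temperature Physics}, arXiv:1504.05722 (2015).
\bibitem{Jug} G. Jug, Phil. Mag. {\bf 84}, 3599 (2004).
\bibitem{JBK} G. Jug, S. Bonfanti and W. Kob, {\it Realistic Tunneling States for the Magnetic Effects in Non-Metallic Real Glasses}, arXiv:1508.02424 (2015).
\bibitem{JR1} G. Jug and S. Recchia, {\it Revealing the Intrinsic Magnetism of Non-Magnetic Glasses}, arXiv:2111.00614 (2021).
\bibitem{JR2} G. Jug and S. Recchia, {\it A new Phenomenon: Glass Paramagnetism. Further Experimental and Theoretical Details}, arXiv:2111.12644 (2021).
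\bibitem{Lud} S. Ludwig, P. Nagel, S. Hunklinger and C. Enss, J. Low Temp. Phys. {\bf 131}, 89 (2003).
\bibitem{KFS} S. Kettemann, P. Fulde and P. Strehlow, Phys. Rev. Lett. {\bf 83}, 4325 (1999).
\bibitem{Simon} B. Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976).
\bibitem{AHS} J. Avron, I. Herbst and B. Simon, Duke Math. J. {\bf 45}, 847 (1978), which includes an inequality of E. H. Lieb.
\bibitem{HH} H. Hasegawa and R. E. Howard, J. Phys. Chem. Solids {\bf 21}, 179 (1961).
\bibitem{SV} I. Souza and D. Vanderbilt, Phys. Rev. B {\bf 77}, 054438 (2008).
\bibitem{Vig} G. Vignale, Phys. Rev. B {\bf 51}, 2612 (1995).
\bibitem{SN} K. Shinada and N. Nagaosa, {\it Quantum geometric bounds for observables: Linear responses, Drude weight, and orbital magnetization}, arXiv:2507.12836 (2025).
\bibitem{Ham} F. S. Ham, Phys. Rev. Lett. {\bf 58}, 725 (1987).
\bibitem{Sew} G. L. Sewell, Commun. Math. Phys. {\bf 55}, 53 (1977).
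\bibitem{AF} I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. {\bf 87}, 256801 (2001).
\bibitem{DLS} F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{WFE} A. W\"urger, A. Fleischmann and C. Enss, Phys. Rev. Lett. {\bf 89}, 237601 (2002).
\bibitem{Bha} R. Bhatia, {\it Matrix Analysis} (Springer, 1997).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976).
\end{thebibliography}

\end{document}
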